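\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\lk}{{\rm lk}}

\begin{document}

\title{Conway-Gordon theorems at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway and Gordon found in 1983 that every spatial complete graph on six vertices contains a link with odd linking number, and every one on seven vertices a Hamiltonian knot with Arf invariant one. We prove theorems of this kind for every prime $p$. Every sufficiently large spatial complete graph contains a $p$-component link whose first non-vanishing Milnor invariants modulo $p$ have length $p$. For odd $p$, the coefficient $a_{p-1}$ of the Conway polynomial is asymptotically equidistributed modulo every power of $p$ over the Hamiltonian knots, uniformly in the embedding, while all Vassiliev invariants of smaller order can be made constant. Modulo powers of two we determine the limiting distribution of all Vassiliev invariants; in particular, asymptotically half of the Hamiltonian knots have Arf invariant one. It follows that $a_2$ is equidistributed in all embeddings exactly for the moduli $2^a3^b$. For rectilinear embeddings we prove equidistribution for every modulus.
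\end{abstract}

\maketitle

\section{Introduction}

All spaces and maps in this paper are piecewise linear. A {\it spatial embedding} of a finite graph $G$ is an embedding $f:G\to\R^3$, and its image is a {\it spatial graph}. We write $\Gamma_k(G)$ for the set of $k$-cycles of $G$, and $\Gamma_{k,l}(G)$ for the set of disjoint unions of a $k$-cycle and an $l$-cycle. If $K_n$ is the complete graph on $n$ vertices and $\gamma\in\Gamma_n(K_n)$, then $f(\gamma)$ is called a {\it Hamiltonian knot}. The coefficient of $z^j$ in the Conway polynomial is denoted by $a_j$; thus $a_2$ modulo $2$ is the Arf invariant. We start from two known results.

\begin{Theorem}\label{CG}{\rm (Conway-Gordon \cite{CG}; see also Sachs \cite{Sachs})}
In every spatial $K_6$ the sum of the linking numbers over $\Gamma_{3,3}(K_6)$ is odd. In every spatial $K_7$ the sum of $a_2$ over $\Gamma_7(K_7)$ is odd.
\end{Theorem}

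\begin{Theorem}\label{Nik}{\rm (Nikkuni \cite{N09})}
Every spatial embedding $f$ of $K_6$ satisfies
\[
2\sum_{\gamma\in\Gamma_6(K_6)}a_2(f(\gamma))-2\sum_{\gamma\in\Gamma_5(K_6)}a_2(f(\gamma))
=\sum_{\lambda\in\Gamma_{3,3}(K_6)}\lk(f(\lambda))^2-1.
\]
\end{Theorem}

Morishita and Nikkuni extended Theorem \ref{Nik} to all $K_n$ \cite{MN}. Large complete graphs are also known to contain links with large linking number and knots with large $|a_2|$ \cite{Fl}, \cite{ST}. For the linking number the prime $2$ is special: if each crossing of a diagram is replaced by $q$ half twists, with $q$ odd, then all linking numbers become divisible by $q$ (cf. \cite{Fl}, \cite{AKS}). Theorem \ref{Nik}, however, suggests that other primes play a role. Suppose that in a spatial $K_6$ all linking numbers vanish modulo $q$, and $a_2\equiv c\pmod q$ on all cycles. Since there are $60$ cycles of length six and $72$ of length five, we get $24c\equiv1\pmod q$. This is impossible for $q=3$ as well as for $q=2$.

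Our first aim is to show that every prime has its own intrinsic linking theorem. By Milnor invariants we always mean the link-homotopy invariants $\mu(i_1\cdots i_k)$ with distinct indices \cite{M54}, \cite{M57}. The number $k$ is the {\it length}, and the invariants of length two are the linking numbers.

\begin{Theorem}\label{main1}
Let $p$ be a prime.

\noindent{\rm (1)} If $n$ is sufficiently large, then every spatial $K_n$ contains a $p$-component link whose Milnor invariants of length less than $p$ all vanish modulo $p$, and which has a Milnor invariant of length $p$ that does not vanish modulo $p$.

\noindent{\rm (2)} For every $n$ there is a spatial $K_n$ in which all Milnor invariants of length less than $p$, of all constituent links, vanish modulo $p$.
\end{Theorem}

For example, every large spatial complete graph contains a three-component link whose linking numbers are divisible by $3$ and whose triple linking number is not.

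Our second aim is to determine how knot invariants are distributed over the Hamiltonian knots. For $n\ge9$, every spatial $K_n$ has at least $(n-1)(n-2)\cdots8$ Hamiltonian knots with odd $a_2$, which is the fraction $1/2520$ of all of them, and every spatial $K_8$ has at least three \cite{BBFHL}, \cite{Hi}, \cite{MN}. We say that a knot invariant $v$ with values in a finite set $A$ is {\it intrinsically equidistributed} if for every $a\in A$
\[
\lim_{n\to\infty}\ \max_f\left|\frac{\sharp\{\gamma\in\Gamma_n(K_n)\mid v(f(\gamma))=a\}}{\sharp\Gamma_n(K_n)}-\frac1{\sharp A}\right|=0,
\]
where $f$ runs over all spatial embeddings of $K_n$ and the cycles are counted with orientation.

Identify two oriented knots if no Vassiliev invariant of order at most $k$ distinguishes them. The classes form a finitely generated abelian group ${\mathcal G}_k$ under connected sum, and the class of a knot is an additive invariant of order at most $k$ (Gusarov \cite{Gu}, Habiro \cite{Ha}).

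\begin{Theorem}\label{main2}
For all $k$ and $b$, the class of a knot in ${\mathcal G}_k/2^b{\mathcal G}_k$ is intrinsically equidistributed. In particular, in every spatial $K_n$ the fraction of Hamiltonian knots with Arf invariant one is $1/2+o(1)$.
\end{Theorem}

\begin{Theorem}\label{main3}
Let $p$ be an odd prime and $b\ge1$.

\noindent{\rm (1)} The invariant $a_{p-1}$ modulo $p^b$ is intrinsically equidistributed.

\noindent{\rm (2)} For every $n$ there is a spatial $K_n$ such that each integer valued Vassiliev invariant of order less than $p-1$ is constant modulo $p^b$ on its Hamiltonian knots.
\end{Theorem}

\begin{Corollary}\label{cor}
The invariant $a_2$ modulo $q$ is intrinsically equidistributed if and only if $q=2^a3^b$ for some $a,b\ge0$.
\end{Corollary}

Our third aim concerns {\it rectilinear} embeddings, whose edges are straight segments. For these, no prime is exceptional.

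\begin{Theorem}\label{main4}
If $f$ runs only over rectilinear embeddings, then the class of a knot in ${\mathcal G}_k/q{\mathcal G}_k$ is intrinsically equidistributed for all $k$ and $q$.
\end{Theorem}

The proofs use Ramsey's theorem, which Negami brought into this subject \cite{Ne}. They give no reasonable bound for $n$ and no useful rate of convergence. We also do not decide whether $a_{2k}$ is intrinsically equidistributed modulo an odd prime $p<2k+1$.

Several other ideas are borrowed. Lemma \ref{deriv} extends a formula of Taniyama-Yasuhara \cite{TY} (see also \cite{OT}), and is close to the formulas of Polyak \cite{Po} and Meilhan-Yasuhara \cite{MY} for Milnor invariants in terms of knots. In Proposition \ref{forced}, the use of a cyclic symmetry against a product of meridians is adapted from Graff's proof that homotopy braid groups are torsion-free \cite{Gr}. Random local changes were used in \cite{EHLN} to spread out the values of $a_2$ on random petal knots, and Lemma \ref{bias} follows Babai-Nisan-Szegedy \cite{BNS}.

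Section 2 contains the tools. We prove Theorem \ref{main1} in section 3, Theorems \ref{main2}, \ref{main3} and Corollary \ref{cor} in section 4, and Theorem \ref{main4} in section 5.

\section{Milnor invariants and switches}

Fix an integer $q\ge2$. Let $R$ be the free associative $\Z/q$-algebra on $X_1,X_2,\ldots$, divided by the monomials with a repeated letter. For a sequence $\pi=\pi_1\cdots\pi_k$ of distinct indices, put $X_\pi=X_{\pi_1}\cdots X_{\pi_k}$ and $[X_i,X_\pi]_*=[\cdots[X_i,X_{\pi_1}],\ldots,X_{\pi_k}]$. Let $\lambda=\sum_\pi\lambda_\pi X_\pi$, where $\pi$ runs over the orderings of a fixed set of indices. We call $\lambda$ a {\it Lie element} if it is a linear combination of iterated commutators. Two standard properties of such an element will be used, which hold over any coefficient ring.
\begin{itemize}
\item[(L1)] For each index $i$ in the set, $\lambda=\sum_\pi\lambda_{i\pi}[X_i,X_\pi]_*$, where $\pi$ runs over the orderings of the other indices.
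\item[(L2)] If the indices are split into non-empty sets $I$ and $J$, then for all functions $F$ and $F'$ we have $\sum_\pi\lambda_\pi F(\pi|_I)F'(\pi|_J)=0$.
\end{itemize}

A {\it loop} is an oriented closed curve, which may meet itself, and a {\it link} is a family of disjoint loops. A link is {\it $q$-trivial} if all its Milnor invariants vanish modulo $q$. The following facts are due to Milnor \cite{M54}, \cite{M57}. If $L=(\ell_1,\ldots,\ell_m)$ is $q$-trivial, then sending a chosen meridian of $\ell_i$ to $1+X_i$ defines a homomorphism $E_L$ from $\pi_1(\R^3\setminus L)$ to the units of $R$. For a further loop $\ell_0$, the link $L\cup\ell_0$ is $q$-trivial if and only if $E_L(\ell_0)=1$. If all proper sublinks of $L\cup\ell_0$ are $q$-trivial, then
\begin{equation}\label{magnus}
E_L(\ell_0)=1+\sum_\pi\mu(\pi\,0)X_\pi ,
\end{equation}
where $\pi$ runs over the orderings of $1,\ldots,m$. In this case the coefficients are well defined modulo $q$ and invariant under cyclic permutations of the indices, and the sum is a Lie element.

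Suppose that $G_1,\ldots,G_m$ are disjoint connected spatial graphs, and that any $m-1$ loops lying in different $G_i$ form a $q$-trivial link. By (\ref{magnus}) and cyclic symmetry, each Milnor invariant of length $m$ is then a multilinear function
\[
H_1(G_1)\times\cdots\times H_1(G_m)\longrightarrow\Z/q.
\]
For a link whose proper sublinks are $q$-trivial, and for $i\ne j$, we put
\[
\beta_{ij}=\sum_\pi\mu(i\,\pi\,j)\in\Z/q,
\]
where $\pi$ runs over the orderings of the remaining indices.

A {\it switch} is a pair of arcs $(P^0,P^1)$ with the same initial point and the same terminal point. Its loop is $P^1$ followed by the reverse of $P^0$. Suppose that $m$ disjoint switches are joined by connecting arcs so that each choice $x\in\{0,1\}^m$ of one arc from every switch gives a knot $K_x$, or a string link $K_x$. The two arcs of a switch may meet, but a small perturbation separates their interiors without changing any $K_x$, and we assume that this has been done. For an invariant $v$, its {\it derivative} along the switches is
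\[
\partial v=\sum_x(-1)^{m-(x_1+\cdots+x_m)}v(K_x).
\]
Write $x\mapsto v(K_x)$ as a polynomial of degree at most one in each variable. Then the coefficient of a monomial is the derivative along the corresponding switches, the others being fixed at $P^0$.

\begin{Lemma}\label{deriv}
Let $v$ be a $\Z/q$-valued Vassiliev invariant of order at most $k$, and let $\ell_1,\ldots,\ell_m$ be the loops of the switches.

\noindent{\rm (1)} If $m>2k$, then $\partial v=0$. If $m=2k$ and the $K_x$ are knots, then
\[
\partial v=\sum_DW(D)\prod_{\{i,j\}\in D}\lk(\ell_i,\ell_j).
\]
Here $W$ is the weight system of $v$, and $D$ runs over the perfect matchings of the switches, regarded as chord diagrams.

\noindent{\rm (2)} Suppose that any $k$ of the loops form a $q$-trivial link. If $m>k+1$, then $\partial v=0$. If $m=k+1$, then
\[
\partial v=\sum_\pi\mu(\pi\,1)\,v(T_\pi).
\]
Here $T_\pi$ is a singular knot or string link with $k$ double points. They lie in the order $\pi$ on the arc at the place of the first switch, and join it to the places of the other switches.
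\end{Lemma}

\begin{proof}
We use induction on $k$, allowing fixed double points on the connecting arcs. The case $k=0$ is clear. A crossing change involves at most two switches. It changes $\partial v$ by plus or minus the derivative, along the switches not involved, of an invariant of order at most $k-1$. By crossing changes and isotopy we can make one switch bound a thin disk disjoint from everything else, and then $\partial v=0$.

(1) If $m>2k$, then by induction no crossing change affects $\partial v$. If $m=2k$, then only a crossing change between two different switches can affect it, and by induction both sides of the formula change by the same amount. Both sides vanish when one switch bounds a thin disk as above.

(2) By induction, the derivative of an invariant of order at most $k-1$ along $k$ or more of our switches vanishes. So if $m>k+1$, no crossing change affects $\partial v$, and $\partial v=0$.

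Let $m=k+1$. For an arc $P$ put in the place of the first switch, let $G(P)$ be the derivative of $v$ along the other $k$ switches. By the previous paragraph, $G(P)$ does not change when $P$ crosses itself or a connecting arc. Hence $G$ depends only on the homotopy class of $P$ in the complement of $L=\ell_2\cup\cdots\cup\ell_m$. Writing $P=gP_1^0$, we regard $G$ as a linear function on the group ring $(\Z/q)[\pi_1(\R^3\setminus L)]$. Then $\partial v=G(\ell_1-1)$.

Let $y_i$ be a meridian of the arc $P_i^1$. A factor $y_i-1$ in the argument of $G$ amounts to a double point between $P$ and $P_i^1$, and it cancels the terms with $x_i=0$. Two such factors with the same $i$ give the derivative of an invariant of order at most $k-2$ along $k-1$ switches, which is zero by induction. Thus $G$ vanishes on the two-sided ideal $J$ generated by the elements $(y_i-1)h(y_i-1)$. Modulo $J$ the augmentation ideal is nilpotent. So the group ring modulo $J$ is a quotient of $R$ by $X_i\mapsto y_i-1$, and $\ell_1$ is the image of its expansion (\ref{magnus}). Finally $G(X_\pi)=v(T_\pi)$.
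\end{proof}

\begin{Lemma}\label{conway}
Let $p$ be an odd prime. Consider $p$ switches such that any $p-1$ of their loops form a $p$-trivial link, and suppose that $\beta_{ij}\ne0$ for some $i\neq j$. Then the switches have a cyclic order such that, for any connecting arcs joining them in this order, $\partial a_{p-1}\not\equiv0\pmod p$.
\end{Lemma}

\begin{proof}
We use the following property of the weight system $W$ of the Conway polynomial \cite{KSA}, \cite{Ch}. It vanishes on connected Jacobi diagrams whose first Betti number, without the outer circle, is at least two, and it takes the value $-2$ on a wheel with an even number of spokes. By the STU relation, the order of the spokes on the outer circle is then irrelevant.

Apply Lemma \ref{deriv} (2) with the $j$th switch as the first one. The result does not depend on the connecting arcs. By (L1),
\[
\sum_\pi\mu(\pi\,j)X_\pi=\sum_\pi\mu(i\,\pi\,j)[X_i,X_\pi]_*.
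\]
By the STU relation, the combination of chord diagrams given by $[X_i,X_\pi]_*$ is a tree: a path from the place $i$ to the place $j$, with legs going to the places $\pi_1,\ldots,\pi_{p-2}$. Compare two cyclic orders in which $i$ and $j$ are adjacent and which differ by exchanging them. By STU again, the two trees differ by a wheel with $p-1$ spokes, with a sign independent of $\pi$. So the two derivatives differ by $\pm2\beta_{ij}$, and one of them is not zero.
\end{proof}

\section{Proof of Theorem \ref{main1}}

In this section we work with a spatial complete bipartite graph $K(A,B)$ whose parts $A$ and $B$ are linearly ordered. The edge oriented from $a\in A$ to $b\in B$ is written $a\otimes b$. The first homology group is spanned by the $4$-cycles $(a-a')\otimes(b-b')$.

We say that the graph is {\it $j$-flat} modulo $q$ if any $j$ or fewer disjoint loops in it form a $q$-trivial link. Every graph is $1$-flat. In a $(j-1)$-flat graph the invariants of length $j$ are multilinear in homology classes supported on disjoint vertex sets. Hence the graph is $j$-flat as soon as they vanish on $4$-cycles.

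A $(j-1)$-flat graph is {\it homogeneous} if the invariants of length $j$ of $j$ disjoint $4$-cycles, modulo $q$, depend only on the relative order of their vertices in $A$ and in $B$. By the product Ramsey theorem \cite{GRS}, a sufficiently large $(j-1)$-flat graph contains a homogeneous one of any prescribed size. Homogeneous graphs are always assumed to have more than $2j$ vertices in each part.

\begin{Lemma}\label{twin}
In a homogeneous $(j-1)$-flat graph, let $z_1,\ldots,z_j$ be homology classes supported on disjoint vertex sets, with $z_1=(a-a')\otimes\eta$. If no vertex of $z_2,\ldots,z_j$ lies between $a$ and $a'$, then the invariants of length $j$ of $(z_1,\ldots,z_j)$ vanish modulo $q$. The same holds with $A$ and $B$ exchanged.
\end{Lemma}

\begin{proof}
We may assume that all $z_i$ are $4$-cycles. By homogeneity, we may also assume that an unused vertex $a''$ lies between $a$ and $a'$. A given invariant takes the same value $c$ for $a-a'$, for $a-a''$ and for $a''-a'$. By linearity, $c=2c$.
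\end{proof}

We first show that the invariants of length less than $p$ can be removed.

\begin{Lemma}\label{kill}
Let $q$ be a power of a prime $p$, let $2\le j<p$, and let $m\ge1$. Every sufficiently large $K(A,B)$ which is $(j-1)$-flat modulo $q$ contains a subdivision of $K_{m,m}$ which is $j$-flat modulo $q$, and in which all the subdivided edges have the same length.
\end{Lemma}

\begin{proof}
We may assume that the graph is homogeneous. There is a word $\Omega$ in free generators $g_1,\ldots,g_m$, with exponent sum one in each, whose expansion under $g_u\mapsto1+X_u$ agrees in $R$ with $\exp(X_1+\cdots+X_m)$ in degrees at most $j$. Indeed, as $j<p$, the logarithm of the expansion of any word is defined in these degrees and is a sum of Lie elements. Starting from $g_1\cdots g_m$, we remove its terms of degree $2,3,\ldots,j$ in turn, by multiplying the word by powers of iterated commutators.

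Reserve the $j$ smallest vertices $o_1,\ldots,o_j$ of $A$. Above them choose disjoint long intervals of $A$, one for each letter of $\Omega$ and in the order of the letters, and choose a representative vertex in each. Let $x_u\in\Z^A$ be the signed sum of the representatives of the letters $g_u^{\pm1}$. For distinct $u_1,\ldots,u_j$, expand $x_{u_1}\otimes\cdots\otimes x_{u_j}$ into tuples of vertices. The total coefficient of the tuples with a given relative order is a coefficient in the expansion of $\Omega$. Therefore
\begin{equation}\label{uniform}
\text{each relative order has total coefficient $1/j!$ modulo $q$.}
\end{equation}

In $B$ choose $2m$ disjoint long intervals, with representatives $h_1,\ldots,h_m$ and $k_1,\ldots,k_m$. Since $x_u$ has coefficient sum one, we can write
\[
x_u=a_u+\sum_{r=1}^{\rho}(a'_{u,r}-a_{u,r}),
\]
where all the vertices are representatives of letters $g_u^{\pm1}$, and $\rho$ does not depend on $u$. The walk
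\[
a_u,\ h_w,\ a_{u,1},\ k_u,\ a'_{u,1},\ h_w,\ a_{u,2},\ k_u,\ \ldots,\ a'_{u,\rho},\ h_w
\]
is, as a chain, $x_u\otimes h_w-(x_u-a_u)\otimes k_u$. Replace each interior vertex of each of these $m^2$ walks by a new vertex of the same interval. We obtain a subdivision of $K_{m,m}$, with branch vertices $a_u$ and $h_w$.

Take $j$ disjoint $4$-cycles of this $K_{m,m}$, the $i$th having branch vertices $a_{u_i}$, $a_{u'_i}$, $h_{w_i}$ and $h_{w'_i}$, and fix an invariant $\mu$ of length $j$. Different cycles use different intervals. So by Lemma \ref{twin}, $\mu$ does not change when every vertex is replaced by the representative of its interval. The $i$th class then becomes $(x_{u_i}-x_{u'_i})\otimes\eta_i$, where $\eta_i=h_{w_i}-h_{w'_i}$. For representatives $c_1,\ldots,c_j\in A$, put
\[
Y(c_1,\ldots,c_j)=\mu\bigl((c_1-o_1)\otimes\eta_1,\ldots,(c_j-o_j)\otimes\eta_j\bigr),
\]
and extend $Y$ multilinearly. The invariant we want is the alternating sum of the $2^j$ values $Y(x_{v_1},\ldots,x_{v_j})$ with $v_i\in\{u_i,u'_i\}$. But $Y(c_1,\ldots,c_j)$ depends only on the relative order of the $c_i$. By (\ref{uniform}) the $2^j$ values are equal, and the sum is zero.
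\end{proof}

For $j=p$ there is no word with property (\ref{uniform}). The following element takes its place. From now on the indices $1,\ldots,p$ are read in $\Z/p$, and $g$ is the substitution $X_i\mapsto X_{i+1}$.

\begin{Lemma}\label{xi}
There is an element $\xi=\sum_\pi\xi_\pi X_\pi$ over $\Z/p$, where $\pi$ runs over the orderings of $1,\ldots,p$, such that $\sum_\pi\xi_\pi=1$ and $g\xi-\xi$ is a Lie element.
\end{Lemma}

\begin{proof}
Over $\Z$, let $\Sigma$ be the sum of all $p!$ monomials $X_\pi$. Let $\Lambda$ be the sum of $[X_{\pi_1},[X_{\pi_2},\ldots,[X_{\pi_{p-1}},X_1]\cdots]]$ over the orderings $\pi$ of $2,\ldots,p$. Modulo $p$ we have $({\rm ad}\,x)^{p-1}y\equiv\sum_{i=0}^{p-1}x^iyx^{p-1-i}$. Putting $x=X_2+\cdots+X_p$ and $y=X_1$, we get $\Lambda\equiv\Sigma\pmod p$. So $\xi=(\Lambda-\Sigma)/p$ has integer coefficients, and their sum is $-(p-1)!\equiv1\pmod p$. Moreover $g\xi-\xi=(g\Lambda-\Lambda)/p$ is a rational Lie element with integer coefficients. By (L1) it is an integral combination of commutators.
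\end{proof}

We record the relative order of vertices $c_1,\ldots,c_p$ by the monomial $X_\pi$ such that $c_{\pi_1}<\cdots<c_{\pi_p}$. A function of the relative order then extends linearly to combinations of such monomials. Suppose that
\begin{equation}\label{cube}
a_p<\cdots<a_3<a_1<a_2<a'_1<a'_2<a'_3<\cdots<a'_p.
\end{equation}
Form the alternating sum of the relative orders of $(c_1,\ldots,c_p)$ over the $2^p$ choices $c_i\in\{a_i,a'_i\}$. The first two indices contribute $\pm[X_1,X_2]$, and each later index contributes one more commutator. So the sum is $\pm[X_1,X_{2\cdots p}]_*$. By relabeling and (L1), every Lie element is a linear combination of such alternating sums.

The next proposition is the heart of the paper.

\begin{Proposition}\label{forced}
Let $p$ be a prime. Every sufficiently large $K(A,B)$ which is $(p-1)$-flat modulo $p$ contains disjoint $4$-cycles $(a'_i-a_i)\otimes(t_i-s_i)$, $1\le i\le p$, which satisfy {\rm (\ref{cube})} and have $\beta_{ij}\ne0$ for some $i\ne j$.
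\end{Proposition}

\begin{proof}
Split $B$ into two large sets $S$ and $T$. By an isotopy, put the graph in a horizontal slab, with $S$ in a row on the bottom plane, $T$ in a row on the top plane, and everything else in between. Order the rows from left to right, and fix a diagram.

Choose distinct vertices $s_i\in S$, $a_i\in A$ and $t_i\in T$ for $1\le i\le p$. The paths $s_ia_it_i$ form a tangle with $p$ strands. We label the arcs of its diagram by elements of $R$, with $q=p$. The last arc of the $i$th strand has the label $X_i$. If an arc with label $U$ begins at a crossing whose over-arc has label $V$, then the preceding arc has the label
\[
(1+V)^{\pm1}U(1+V)^{\mp1}=U\pm[V,U],
\]
according to the sign of the crossing. These equations have a unique solution, found degree by degree, and the labels on the $i$th strand lie in the ideal generated by $X_i$. They are the Wirtinger relations, so sending each meridian to one plus its label represents the group of the tangle (cf. \cite{HL}). Let $U_i$ be the label of the first arc of the $i$th strand, an isotopy invariant of the tangle, and let $U_i^*$ be its part of degree $p$. We note three properties.
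\begin{itemize}
\item[(a)] By iterating the equations, $U_i^*$ is a sum of terms, each determined by $p-1$ crossings and their order along the strands. In particular $U_i^*$ is a Vassiliev invariant of order at most $p-1$.
\item[(b)] The coefficients of $U_i^*$ have sum zero, since it is a sum of commutators.
\item[(c)] The product of the $1+U_i$ in the order of the $s_i$ equals the product of the $1+X_i$ in the order of the $t_i$. Indeed, both represent a horizontal circle surrounding the tangle. Taking degree $p$, we get
\[
\sum_iU_i^*=X_\tau-Q,
\]
where $X_\tau$ is the relative order of the $t_i$. Here $Q$ is a sum of products of two or more factors, and the factors in each product are determined by disjoint proper subsets of the strands.
\end{itemize}

By the product Ramsey theorem, we may assume that for any $p$ or fewer strands the $U_i$ depend only on the relative orders of the $s_i$, of the $a_i$ and of the $t_i$. We regard $U_i^*$ as a trilinear function of these three orders. Let $\varphi_j$ denote the sum of the coefficients of the monomials that begin with $X_j$. For $x,y,z\in\Z/p$, put
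\[
F_{ij}(x,y,z)=\varphi_j\bigl(U_i^*(g^x\xi,g^y\xi,g^z\xi)\bigr).
\]
Relabeling the strands shows that
\begin{equation}\label{equiv}
F_{i+1,j+1}(x+1,y+1,z+1)=F_{ij}(x,y,z).
\end{equation}

We claim that some $F_{ij}$ depends on $y$. Suppose not, and write $F_{ij}(x,z)$. The difference
\[
d_{ij}=F_{ij}(x,1)-F_{ij}(x,0)
\]
does not depend on $x$. To see this, note that its change from $x$ to $x+1$ is obtained by putting Lie elements in the first and third arguments of $U_i^*$. So it is a combination of alternating sums over $2^{2p}$ tangles, in which each $s_i$ and each $t_i$ takes two values and the $a_i$ are fixed. The choice of $s_i$ affects only the first edge of the $i$th strand, and the choice of $t_i$ only the second. By (a), each term of $U_i^*$ involves at most $2p-2$ of the $2p$ edges of the tangle. Hence these alternating sums vanish.

By (\ref{equiv}) we now have $F_{ij}(0,z+1)-F_{ij}(0,z)=d_{i-z,j-z}$. Summing over $z$ gives $\sum_zd_{i-z,j-z}=0$ for all $i$ and $j$, and therefore
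\begin{equation}\label{zero}
\sum_{i,j}(i-j)d_{ij}=0.
\end{equation}
On the other hand, $\sum_jd_{ij}=0$ by (b). By (L2), the term $Q$ in (c) vanishes when its third argument is the Lie element $g\xi-\xi$. So (c) gives
\[
\sum_id_{ij}=\varphi_j(g\xi-\xi)=\varphi_{j-1}(\xi)-\varphi_j(\xi).
\]
It follows that
\[
\sum_{i,j}(i-j)d_{ij}=-\sum_jj\bigl(\varphi_{j-1}(\xi)-\varphi_j(\xi)\bigr)=-\sum_j\varphi_j(\xi)=-1.
\]
This contradicts (\ref{zero}) and proves the claim.

By (b), we may take $i\ne j$ in the claim. So $\varphi_j(U_i^*)$ is non-zero for some orders of the $s_l$ and the $t_l$, with some Lie element as second argument. After relabeling, we find vertices satisfying (\ref{cube}) such that the derivative of $\varphi_j(U_i^*)$ along the $p$ switches $(s_la_lt_l,\,s_la'_lt_l)$ is not zero.

We compute this derivative by Lemma \ref{deriv} (2), with the $i$th switch as the first one. Inserting a meridian of the $l$th strand into the $i$th strand conjugates the label at that point by $1+X_l+\cdots$. It changes the labels of the other strands only by terms containing $X_i$, and these do not affect $U_i$. Hence
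\[
U_i^*(T_\pi)=\pm[X_{\pi_1},[X_{\pi_2},\ldots,[X_{\pi_{p-1}},X_i]\cdots]].
\]
The value of $\varphi_j$ on this element is $\pm1$ if $\pi_{p-1}=j$, with a sign independent of $\pi$, and is zero otherwise. So the derivative is $\pm\sum_{\pi'}\mu(\pi'\,j\,i)=\pm\beta_{ij}$.
\end{proof}

We call a switch in a spatial graph {\it balanced} if its arcs are paths of the same length in the graph that meet only at their ends.

\begin{Proposition}\label{many}
Let $p$ be a prime and $b,N\ge1$. Every sufficiently large spatial complete graph contains $Np$ disjoint balanced switches, with loops $\ell_{c,i}$ $(1\le c\le N,\ 1\le i\le p)$, such that the following hold.

\noindent{\rm (1)} Any $p-1$ of the loops form a $p^b$-trivial link.

\noindent{\rm (2)} For each $c$, the link $(\ell_{c,1},\ldots,\ell_{c,p})$ has some $\beta_{ij}\not\equiv0\pmod p$.

\noindent{\rm (3)} If $c_1,\ldots,c_p$ are not all equal, then $(\ell_{c_1,1},\ldots,\ell_{c_p,p})$ is $p$-trivial. If $p=2$, then $\lk(\ell_{c,i},\ell_{c',i'})$ is even whenever $c\ne c'$.
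\end{Proposition}

\begin{proof}
Start with a complete bipartite subgraph and apply Lemma \ref{kill} for $j=2,\ldots,p-1$. We obtain a subdivision of a large $K(A,B)$ which is $(p-1)$-flat modulo $p^b$, and whose subdivided edges have equal lengths. By Ramsey's theorem we may assume that it is homogeneous modulo $p$. Proposition \ref{forced} gives $p$ disjoint $4$-cycles in it. Take $N$ disjoint copies of this configuration, with the same relative orders in $A$ and in $B$, and with different copies in disjoint intervals of $A$. Regard each $4$-cycle as a switch from $s_i$ to $t_i$. Then (1) and (2) hold.

For (3), let $i$ be the least index with $c_i\ne c_1$. By (\ref{cube}), the only vertices of our loops between the two $A$-vertices of $\ell_{c_i,i}$ belong to loops $\ell_{c_i,l}$ with $l<i$. None of these loops is in the link, so Lemma \ref{twin} applies. It also applies to any two loops from different copies when $p=2$.
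\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) is Proposition \ref{many} with $b=N=1$. For (2), repeated use of Lemma \ref{kill} gives a spatial $K_{n,n}$ which is $(p-1)$-flat modulo $p$. Contract a perfect matching and delete one edge from each parallel pair. We obtain a spatial $K_n$, each of whose constituent links is isotopic to a constituent link of the $K_{n,n}$.
\end{proof}

\section{Proofs of Theorems \ref{main2} and \ref{main3}}

We put $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. By Fourier inversion, an invariant with values in a finite abelian group is intrinsically equidistributed if, for each non-trivial character, the mean over the Hamiltonian knots tends to zero uniformly in the embedding. We estimate such means with three lemmas. A switch in a spatial graph is {\it Hamiltonian} if its arcs are two different paths with the same vertex set.

\begin{Lemma}\label{dump}
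Suppose that $m$ disjoint balanced switches in a spatial $K_n$ use at most $n_0$ vertices, and that $n$ is sufficiently large in terms of $m$, $n_0$ and $q$. Then they can be replaced by $m$ disjoint Hamiltonian switches without changing which sublinks of the loops are $q$-trivial, and without changing the Milnor invariants modulo $q$ of the sublinks whose proper sublinks are $q$-trivial.
\end{Lemma}

\begin{proof}
We replace one switch at a time. Let its paths be $uy_1\cdots y_rw$ and $uy'_1\cdots y'_rw$. For unused vertices $x_1,x'_1,\ldots,x_r,x'_r$, the paths
\begin{gather*}
uy_1\cdots y_rw\,(x_1y'_1x'_1)\cdots(x_ry'_rx'_r),\\
uy'_1\cdots y'_rw\,(x_1y_1x'_1)\cdots(x_ry_rx'_r)
\end{gather*}
form a Hamiltonian switch. Its loop is the product of the old loop and of conjugates of the $4$-cycles $[x_iy_ix'_iy'_i]$.

There are at most $2^m$ $q$-trivial sublinks $L$ of the other loops, and each $E_L$ takes values in a group of bounded order. Close up the paths $y_ixy'_i$, for the unused vertices $x$, by a fixed path. By the pigeonhole principle, two choices $x=x_i,x'_i$ give the same value under every $E_L$. With these choices every $E_L$ is trivial on the $4$-cycles, so it takes the same value on the new loop as on the old one. The assertion follows from (\ref{magnus}) and cyclic symmetry, by induction on the size of the sublink.
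\end{proof}

\begin{Lemma}\label{bias}
Let $P$ be a polynomial over $\Z/q$ of degree at most $d$, where $d\ge2$, in variables $x_{c,i}\in\{0,1\}$ $(1\le c\le N,\ 1\le i\le d)$. Let $T(c_1,\ldots,c_d)$ be the coefficient of $x_{c_1,1}\cdots x_{c_d,d}$. Suppose that for some integer $\kappa$ we have $\kappa T(c_1,\ldots,c_d)\ne0$ if and only if $c_1=\cdots=c_d$. Then for uniformly random $x$,
\[
\bigl|{\mathbb E}\,e(P(x)/q)\bigr|^{2^d}\le\bigl(1-2^{1-d}\sin^2(\pi/q)\bigr)^N.
\]
\end{Lemma}

\begin{proof}
Let $x'$ be an independent copy of $x$, and put $\delta=x-x'$. Apply the Cauchy-Schwarz inequality once for each $i$, duplicating the variables $x_{1,i},\ldots,x_{N,i}$. The monomials that miss some $i$ cancel. So the left side is at most ${\mathbb E}\,e(\sum_c\delta_{c,1}\theta_c/q)$, where
\[
\theta_c=\sum_{c_2,\ldots,c_d}T(c,c_2,\ldots,c_d)\,\delta_{c_2,2}\cdots\delta_{c_d,d}.
\]
Averaging over the $\delta_{c,1}$ turns this into ${\mathbb E}\prod_c\cos^2(\pi\theta_c/q)$. Now $\kappa\theta_c=\kappa T(c,\ldots,c)\delta_{c,2}\cdots\delta_{c,d}$. This is non-zero with probability $2^{1-d}$, independently for different $c$, and in that event the $c$th factor is at most $\cos^2(\pi/q)$.
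\end{proof}

\begin{Lemma}\label{window}
Let $v$ be a $\Z/q$-valued knot invariant. Let ${\mathcal F}$ be a class of spatial complete graphs which is closed under passing to complete subgraphs. Suppose that for every $\varepsilon>0$ there is $r$ such that each spatial $K_r$ in ${\mathcal F}$ contains a sequence of disjoint Hamiltonian switches with the following property: whenever they are joined in this order into knots $K_x$, we have $|{\mathbb E}\,e(v(K_x)/q)|\le\varepsilon$. Then the mean of $e(v/q)$ over the Hamiltonian knots of a spatial $K_n$ in ${\mathcal F}$ tends to zero uniformly as $n\to\infty$.
\end{Lemma}

\begin{proof}
For each set of $r$ vertices of $K_n$, fix such a sequence of switches. List one path from each switch in turn, and then the unused vertices in a fixed order. This gives one ordering of the set for each $x$. Call these orderings {\it good}.

Generate a random Hamiltonian cycle from a random ordering of all the vertices, and divide the positions into $\lfloor n/r\rfloor$ windows of $r$ consecutive positions and a remainder. Given the vertex sets of the windows, their orderings are independent and uniform. So no window is good with probability at most $(1-1/r!)^{\lfloor n/r\rfloor}$. Otherwise, condition on which window is the first good one, on its vertex set, and on all the other positions. Then the knot is $K_x$ with $x$ uniform. Hence the mean has absolute value at most $\varepsilon+(1-1/r!)^{\lfloor n/r\rfloor}$.
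\end{proof}

We say that ${\mathcal F}$ is {\it linked modulo $p$} if for every $N$, each sufficiently large member contains $2N$ disjoint balanced switches, arranged in $N$ pairs, such that two of the loops have non-zero linking number modulo $p$ exactly when they form a pair. By Proposition \ref{many}, the class of all spatial complete graphs is linked modulo $2$.

\begin{Proposition}\label{additive}
Let $v$ be an additive $\Z/q$-valued Vassiliev invariant of exact order $k\ge1$, with weight system $W$. Suppose that a prime $p$ divides the order of some value of $W$, and that the class ${\mathcal F}$ of Lemma \ref{window} is linked modulo $p$. Then the mean of $e(v/q)$ over the Hamiltonian knots tends to zero uniformly on ${\mathcal F}$.
\end{Proposition}

\begin{proof}
Choose an integer $\kappa$ with $p\kappa W=0$ and $\kappa W\ne0$, and a chord diagram $D$ with $\kappa W(D)\neq0$. Number the ends of the chords of $D$ as $1,\ldots,2k$ along the circle. Take $Nk$ pairs of switches as in the definition above. By Lemma \ref{dump}, we may assume that they are Hamiltonian. Index them by $(c,i)$, with $1\le c\le N$ and $1\le i\le2k$, so that the pairs are $\{(c,i),(c,i')\}$ for the chords $\{i,i'\}$ of $D$. Join them in lexicographic order.

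By Lemma \ref{deriv} (1), the polynomial $v(K_x)$ has degree at most $2k$. In the formula for $\kappa T(c_1,\ldots,c_{2k})$ the linking numbers matter only modulo $p$. So a matching contributes only if it consists of pairs. If all $c_i$ are equal, we get a non-zero multiple of $\kappa W(D)$. Otherwise such a matching, if there is one, is a connected sum of at least two non-empty chord diagrams, and $W$ vanishes on it because $v$ is additive. Thus Lemma \ref{bias} applies with $d=2k$. Since $N$ is arbitrary, Lemma \ref{window} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A non-trivial character of ${\mathcal G}_k/2^b{\mathcal G}_k$ has the form $e(v/2^b)$, where $v$ is a non-zero additive $\Z/2^b$-valued Vassiliev invariant. Its exact order is positive, since an additive constant is zero. Apply Proposition \ref{additive} with $p=2$. The Arf invariant is a surjective homomorphism from ${\mathcal G}_2/2{\mathcal G}_2$ to $\Z/2$, which gives the last assertion.
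\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(1) Let $q=p^b$ and $v=ja_{p-1}$, where $j\not\equiv0\pmod q$. Take the switches of Proposition \ref{many}. By Lemma \ref{dump}, we may assume that they are Hamiltonian. Join them in increasing order of $c$, and for each $c$ in the order given by Lemma \ref{conway}.

By Proposition \ref{many} (1) and Lemma \ref{deriv} (2), the polynomial $a_{p-1}(K_x)$ has degree at most $p$ modulo $q$. Its coefficient of $x_{c_1,1}\cdots x_{c_p,p}$ is non-zero modulo $p$ if all $c_i$ are equal, by Lemma \ref{conway}. Otherwise it is zero modulo $p$, by Proposition \ref{many} (3) and Lemma \ref{deriv} (2). Choose $\kappa$ with $\kappa j\equiv p^{b-1}\pmod q$. Then Lemma \ref{bias} applies to $v$ with $d=p$, and Lemma \ref{window} gives the conclusion.

(2) We use the combinatorial Kontsevich invariant $Z$ \cite[Chapter 10]{CDM}, truncated above degree $p-2$. Alekseev, Podkopaeva and \v{S}evera \cite{APS} proved that there is a rational Drinfeld associator whose terms of degree $j$ have no prime greater than $j+1$ in their denominators. (Through degree two, one only needs the familiar denominator $24$.) Let $\Z_{(p)}$ be the ring of $p$-integral rationals. With this associator, $Z$ of a parenthesized braid is its permutation times the exponential of a $\Z_{(p)}$-linear combination of iterated commutators of horizontal chords. Also, $Z$ of a knot is a $\Z_{(p)}$-linear combination of chord diagrams.

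Put the $n$ vertices in a horizontal row, with $n-1$ strands leaving each of them upward. Join these strands by a braid $\sigma$ to a row of $\binom n2$ caps, so as to obtain a spatial $K_n$. Parenthesize the ends so that the strands of each vertex form a block, and so do the strands of each cap. Every iterated commutator of horizontal chords is the lowest term of $\log Z$ of a pure braid. So by multiplying $\sigma$ by pure braids, one degree at a time, we can arrange that $Z(\sigma)$ is congruent to its permutation modulo $p^b$.

A Hamiltonian knot is the plat closure, with $n$ cups and $n$ caps, of a braid obtained by deleting strands from $\sigma$. Since $Z$ is compatible with the deletion of strands, $Z$ of this knot is congruent modulo $p^b$ to a normalizing factor that depends only on $n$.

Finally, let $v$ be a $\Z_{(p)}$-valued invariant of order $k\le p-2$, with weight system $W$. Then $v-W\circ Z$ is $\Z_{(p)}$-valued and has smaller order. By induction, $v$ is a $\Z_{(p)}$-linear function of $Z$. Hence $v$ is constant modulo $p^b$ on the Hamiltonian knots.
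\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If a prime $p\ge5$ divides $q$, apply Theorem \ref{main3} (2). Now let $q=2^a3^b$ and $j\not\equiv0\pmod q$. If $j$ has even order in $\Z/q$, apply Proposition \ref{additive} to $ja_2$ with $p=2$. Otherwise the denominator of $j/q$ is a power of $3$, and Theorem \ref{main3} (1) with $p=3$ shows that the mean of $e(ja_2/q)$ tends to zero.
\end{proof}

\section{Applications to rectilinear spatial graphs}

The embeddings of Theorem \ref{main3} (2) rely on making all linking numbers divisible by $p$. This cannot be done with straight edges.

\begin{Lemma}\label{recti}
The class of rectilinear spatial complete graphs is linked modulo every prime.
\end{Lemma}

\begin{proof}
We may assume that the vertices are in general position. As in \cite{Ne}, Ramsey's theorem gives a sequence of $8N$ vertices in which all increasing quadruples have the same orientation. These orientations determine whether, and in which direction, an edge passes through a triangle. So up to a common sign, all linking numbers are the same as for $8N$ points on the moment curve $(t,t^2,t^3)$.

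For six points on this curve, the triangles $[135]$ and $[246]$ form a Hopf link. Replace one vertex of each triangle by two nearby points of the curve. This shows that any eight consecutive vertices span two disjoint $4$-cycles with linking number $\pm1$. Different blocks of eight consecutive points on the curve are separated by planes, so cycles in different blocks have linking number zero. Each $4$-cycle is a balanced switch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
A non-trivial character of ${\mathcal G}_k/q{\mathcal G}_k$ is $e(v/q)$ for a non-zero additive Vassiliev invariant $v$. Choose a prime dividing the order of a non-zero value of its weight system, and apply Proposition \ref{additive} and Lemma \ref{recti}.
\end{proof}

Since Theorem \ref{main4} is uniform in the set of vertices, it also applies to random polygons.

\begin{Corollary}
Choose $n$ points independently from a probability measure on $\R^3$ that gives every plane measure zero, and join them in cyclic order by segments. As $n\to\infty$, the class of the resulting knot in ${\mathcal G}_k/q{\mathcal G}_k$ converges to the uniform distribution, for all $k$ and $q$.
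\end{Corollary}

\begin{proof}
Almost surely the points are in general position. Given the set of points, the polygon is a uniformly random Hamiltonian knot of the rectilinear $K_n$ that they span.
\end{proof}

\end{document}
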